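\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\F{\mathbb F}\def\K{\mathbb K}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\e{\mathbf e}\def\vn{\mathbf n}\def\vu{\mathbf u}\def\va{\mathbf a}
\def\cJ{\mathcal J}\def\cL{\mathcal L}\def\fp{\mathfrak p}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\meas}{meas}

\title[Sparse polynomials of arbitrary degree]
{Exponential Sums and Congruences with Sparse Polynomials of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove versions of the bounds of Hua and Konyagin in which the degree of a polynomial is replaced by its number of terms $r$. The degree is unrestricted, and the exponents enter only through greatest common divisors. Up to this factor, the number of invertible roots modulo any integer $q$ is at most $q^{1-1/(r-1)+o(1)}$, and the complete exponential sum is at most $q^{1-1/r+o(1)}$ when $q$ is $r$-full. Both exponents are best possible. For all squarefull $q$ we get the exponent $1-1/(2r-2)$, and we apply this to the multidimensional distribution of the power generator. These results rest on a sharp bound, valid over every field, for the number of points of a finite multiplicative group in a linear code of given minimum distance.
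\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}
Let $\Z_q^*$ be the group of units modulo a positive integer $q$. We fix $r\ge2$ and consider \emph{sparse polynomials}
\begin{equation}\label{eq:f}
f(X)=\sum_{i=1}^r a_iX^{e_i},\qquad \gcd(a_1,\ldots,a_r,q)=1,
\end{equation}
with integer coefficients and distinct positive exponents $e_1,\ldots,e_r$, the largest of which is $d$. With $\e_q(z)=\exp(2\pi iz/q)$, put
\[
S_q(f)=\sum_{x\in\Z_q^*}\e_q(f(x)),\qquad
N_q(f)=\#\{x\in\Z_q^*:\ f(x)\equiv0\bmod q\}.
\]
Implied constants in $O$ and $\ll$, and the rate of decay of $o(1)$ as $q\to\infty$, depend only on $r$.

For fixed $d$, the classical estimates of Hua~\cite{Hua} and Konyagin~\cite{Kon} bound these two quantities by $q^{1-1/d+o(1)}$. In the spirit of the Descartes rule, one expects the number of terms to take over the role of the degree. Shparlinski~\cite{Shp} has confirmed this for \emph{fixed} exponents, showing that
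\begin{equation}\label{eq:Shp}
|S_q(f)|\le q^{1-1/r+o(1)},
\end{equation}
where, exceptionally, $o(1)$ depends on $d$. See~\cite{KaSh} for powers of a fixed prime and~\cite{BS2} for a recent use of~\eqref{eq:Shp}. The problem we address is to let the degree grow freely with $q$.

For a prime modulus, Bourgain~\cite{B1} has obtained some power saving under conditions on greatest common divisors alone. In~\cite{B2} he has deduced a power saving for all $q\ge\exp(d^\eta)$. Bhakta and Shparlinski~\cite[Theorem~2.5]{BS} give the explicit form
\begin{equation}\label{eq:BS}
|S_q(f)|\le\exp(d^{18})\,q^{1-\sigma_r+o(1)},
\end{equation}
in which $\sigma_r\le1/(50r^3)$ decays faster than exponentially in $r$.

Primes are not the only difficult moduli. For $q=p^m$ with $m\ge2$, the size of $S_q(f)$ is governed by the roots of $f'$ modulo $p$ and by their multiplicities. Let
\begin{equation}\label{eq:D}
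D=\max_{1\le i<j\le r}\gcd(e_i-e_j,p-1).
\end{equation}
Canetti, Friedlander, Konyagin, Larsen, Lieman and Shparlinski~\cite[Lemma~7]{CFKLLS} have shown that
\begin{equation}\label{eq:CFKLLS}
N_p(f)\ll p\,(D/p)^{1/(r-1)},
\end{equation}
see also~\cite{CGRW,Kel}. Through this, \cite[Lemma~4.2]{BS} saves $(p/D)^{1/r}$ in $S_{p^m}(f)$. At $m=r$ this is at most $q^{1/r^2}$, against $q^{1/r}$ in~\eqref{eq:Shp}. The loss arises because~\eqref{eq:CFKLLS} treats simple and multiple roots alike.

We show that each further order of vanishing gains another factor $(D/p)^{1/(r-1)}$, provided the exponents are distinct modulo $p$. This is exactly what is needed to recover the exponent of~\eqref{eq:Shp} for all $m\ge r$, and to get the optimal exponent for $N_q(f)$ for all $q$. We stress that we obtain nothing new on $S_p(f)$ for a prime $p$.

\subsection{Applications}
The \emph{power generator} with exponent $e\ge2$ and seed $\vartheta\in\Z_q^*$ is the sequence
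\begin{equation}\label{eq:pow}
u_n\equiv\vartheta^{e^n}\pmod q,\qquad 0\le u_n<q,\qquad n=0,1,\ldots.
\end{equation}
Its study leads to sparse polynomials of very large degree, to which~\eqref{eq:Shp} and~\eqref{eq:BS} do not apply. For prime $q$, the discrepancy bound of~\cite[Theorem~2.9]{BS} in dimension $s$ is nontrivial for segments longer than $q^{1-\rho_{2s}+\varepsilon}$, where $\rho_{2s}$ decays faster than exponentially in $s$. For $q=p^m$ with $m\ge2$ we reach the length $q^{1-1/(16s)+\varepsilon}$, uniformly in $e$.

\section{Main results}

\subsection{Multiplicative groups in linear codes}
A subspace $V\subseteq\K^r$ has \emph{minimum distance} at least $w$ if each nonzero vector of $V$ has at least $w$ nonzero coordinates. The following result can be viewed as a multiplicative analogue of the Singleton bound.

\begin{thm}\label{thm:code}
Let $\K$ be a field and $G$ a finite abelian group. Let $\chi_1,\ldots,\chi_r:G\to\K^*$ be homomorphisms such that $\chi_i/\chi_j$ has order at least $Q\ge1$ for all $i\ne j$. If $V\subseteq\K^r$ has minimum distance at least $w$, where $2\le w\le r$, then
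\[
\#\{x\in G:\ (\chi_1(x),\ldots,\chi_r(x))\in V\}\ll \#G\cdot Q^{-(w-1)/(r-1)}.
\]
\end{thm}

The case $w=2$, $G=\F_p^*$ is~\eqref{eq:CFKLLS}.

\begin{rem}\label{rem:sharp code}
For prime $r$ the exponent is optimal for every $w$. Let $\ell$ be a prime, let $\lambda$ generate $G=\F_{\ell^r}^*$ and put $\chi_i(x)=x^{\ell^{i}}$. We can take $Q=(\ell^r-1)/(\ell-1)$. The equations $\sum_i\chi_i(\lambda)^ky_i=0$, $0\le k\le w-2$, define a code of minimum distance $w$. The elements counted are those for which $x,\lambda x,\ldots,\lambda^{w-2}x$ have trace zero, and there are $\ell^{r-w+1}-1$ of them.
\end{rem}

\subsection{Exponential sums with sparse polynomials over $\Z_q$}
From now on we set $e_0=0$.

\begin{thm}\label{thm:pm}
Let $q=p^m$, let $f$ be as in~\eqref{eq:f} and let $D$ be given by~\eqref{eq:D}. If $e_0,\ldots,e_r$ are distinct modulo $p$, then
\[
S_q(f)\ll
\begin{cases}
q\,(D/p)^{(m-1)/(r-1)},&\text{for }2\le m\le r,\\
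D\,q^{1-1/r},&\text{for }m\ge r.
\end{cases}
\]
\end{thm}

\begin{rem}
The second bound is sharp in both $D$ and $q$. Let $p>r$, $D\mid p-1$, $r\mid m$ and $f(X)=(X^D-1)^r-(-1)^r$. Only the $D$ classes modulo $p$ with $x^D\equiv1$ contribute to the sum. The substitution $z=x^D-1$ on each of them gives $|S_q(f)|=Dq^{1-1/r}$.
\end{rem}

For general moduli and exponents, define
\[
\Delta_q=\prod_{p^m\parallel q}\ \max_{0\le i<j\le r}\gcd(e_i-e_j,\varphi(p^m)),
\qquad
\beta_r(m)=\min\left\{\frac mr,\frac{m-1}{r-1}\right\}.
\]
As usual, $q$ is \emph{$k$-full} if $p^k\mid q$ for each prime $p\mid q$, and $\rad q$ is the product of these primes.

\begin{thm}\label{thm:q}
For any $q$ and any $f$ as in~\eqref{eq:f},
\[
|S_q(f)|\le\Delta_q^2\,q^{1+o(1)}\prod_{p^m\parallel q}p^{-\beta_r(m)}.
\]
In particular,
\[
|S_q(f)|\le\Delta_q^2\,q^{o(1)}\cdot
\begin{cases}
q^{1-1/r},&\text{if $q$ is $r$-full},\\
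q^{1-1/(2r-2)},&\text{if $q$ is squarefull},\\
q^{1-1/r}(\rad q)^{1/r},&\text{for all $q$}.
\end{cases}
\]
\end{thm}

If the degree is small, our local estimates can be combined with the Weil bound instead of Theorem~\ref{thm:code}. This already improves both factors in~\eqref{eq:BS}.

\begin{prop}\label{prop:deg}
For any $q$ and any $f$ as in~\eqref{eq:f},
\[
|S_q(f)|\le\exp(2d^4)\,q^{1-1/(2r)+o(1)}.
\]
\end{prop}

\subsection{Congruences with sparse polynomials}
Let $\Delta_q^*$ be defined as $\Delta_q$, but with the maximum over $1\le i<j\le r$. Here we need no condition on the factorisation of $q$.

\begin{thm}\label{thm:roots}
For any $q$ and any $f$ as in~\eqref{eq:f},
\[
N_q(f)\le(\Delta_q^*)^2\,q^{1-1/(r-1)+o(1)}.
\]
\end{thm}

\begin{rem}
Multiplication by $X$ changes neither side, so $f$ may also have a constant term. The exponent of $q$ is optimal: if $q$ is a perfect $(r-1)$-th power and $f(X)=(X-1)^{r-1}$, then $\Delta_q^*=1$ and $N_q(f)=q^{1-1/(r-1)}$.
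\end{rem}

\subsection{Multidimensional distribution of the power generator}
Let $\mathcal D_s(N)$ be the discrepancy of the points
\[
\left(u_n/q,\ldots,u_{n+s-1}/q\right),\qquad n=1,\ldots,N.
\]
That is, $\mathcal D_s(N)$ is the supremum, over boxes in $[0,1)^s$, of the absolute difference between the proportion of points in the box and its volume.

\begin{thm}\label{thm:pow}
Let $q=p^m$ with $m\ge2$, let $\gcd(e,\varphi(q))=1$ and let $\tau$ be the period of the sequence~\eqref{eq:pow}. For any fixed $s\ge1$ and $1\le N\le\tau$, uniformly in $e$ and $\vartheta$, we have
\[
\mathcal D_s(N)\le N^{-1}q^{1-1/(16s)+o(1)}.
\]
\end{thm}

The case of main interest is that of large $p$, for example $q=p^2$. For earlier work on prime power moduli see~\cite{FHS}.

\section{Proof of Theorem~\ref{thm:code}}

\subsection{Preliminaries}
The proof of~\eqref{eq:CFKLLS} uses one short lattice vector to lower the degree of $f$. We use a full system of successive minima, which describes our group by $r-1$ binomial equations, and intersect $V$ with these equations one at a time. The B\'ezout inequality gives the desired bound if the dimension drops early, while the degrees are small. This can fail when $V$ meets a coset of a subtorus in too large a dimension, that is, on anomalous subvarieties in the sense of~\cite{BMZ}. Our main new step is to show that the minimum distance limits the dimension of all such intersections.

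As in the work of Bieri and Groves~\cite{BG}, we study subvarieties of a torus through valuations, and we allow Krull valuations of any rank. We use two standard facts about fields $K\subseteq L$, see~\cite{EP}.
\begin{itemize}
\item[(V1)] Finitely many elements of $L$ which are algebraically independent over $K$ take any prescribed real values under some real valuation of $L$ that is trivial on $K$.
\item[(V2)] A valuation $v'$ of $L$ and a valuation $v''$ of its residue field have a composite $v$. If $v'(x)>0$ then $v(x)>0$. If $v'(x)=0$ then $v(x)$ has the same sign as the value of $v''$ at the residue of $x$.
\end{itemize}

\subsection{Valuations with few minimal monomials}
For a nonempty finite subset $F$ of a lattice, $\dim F$ denotes the dimension of its affine span.

\begin{lem}\label{lem:val}
Let $\cL$ be a lattice of rank $k\ge1$, let $E\subseteq\cL$ be a finite set with $\dim E=k$, and put $\theta=(\#E-1)/k$. Let $K\subseteq L$ be fields and let $u\mapsto z^u$ be a homomorphism $\cL\to L^*$ whose image generates a field of transcendence degree $k-j$ over $K$. Then there is a valuation $v$ of $L$, trivial on $K$, such that the minimum of $v(z^u)$ over $u\in E$ is attained at no more than $1+\theta j$ elements.
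\end{lem}

\begin{proof}
We use induction on $k$. Put $\delta=k-j$. For a valuation $v$, let $Z(v)\subseteq E$ be the set where the minimum is attained. For nonempty $F\subseteq E$ define
\[
h(F)=\#F-1-\theta\dim F.
\]

Suppose first that $h(F)\le0$ for all $F$, which is always so for $k=1$. Choose $\delta$ algebraically independent elements $z^u$ and, by (V1), give them values which are linearly independent over $\Q$. The kernel of $u\mapsto v(z^u)$ then has rank at most $j$. Hence $\dim Z(v)\le j$, and $h(Z(v))\le0$ gives $\#Z(v)\le1+\theta j$.

Otherwise, choose $F$ with the largest value $h(F)>0$, and put $t=\dim F$. Clearly $0<t<k$. After translating $E$ we can assume that $0\in F$. Let $T$ be the intersection of $\cL$ with the $\Q$-span of $F$. Let $K'$ be the field generated over $K$ by the $z^u$ with $u\in T$, and let $\delta_1\le\min\{t,\delta\}$ be its transcendence degree over $K$. There are three cases.

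\smallskip
\emph{Case 1: $\delta_1=\delta$.} Apply the inductive hypothesis to $F\subseteq T$, for which the ratio is $\theta_1=(\#F-1)/t>\theta$. We get a valuation $v$ for which at least
\[
\#F-1-\theta_1(t-\delta)=\theta_1\delta\ge\theta\delta
\]
elements of $F$ are not minimal in $F$. They are not minimal in $E$ either, so $\#Z(v)\le\#E-\theta\delta=1+\theta j$.

\smallskip
\emph{Case 2: $\delta_1=t$.} Write $\cL=T\oplus\cL'$ and let $E'$ be the projection of $E$ to $\cL'$. Then $\dim E'=k-t$. Since $F$ projects to one point and $h(F)>0$,
\[
\#E'-1\le\#E-\#F\le\theta(k-t).
\]
The $z^u$ with $u\in\cL'$ generate a field of transcendence degree $(k-t)-j$ over $K'$. By the inductive hypothesis over $K'$, there is a valuation $v'$ of $L$, trivial on $K'$, such that $Z(v')$ lies in at most $1+\theta j$ classes modulo $T$.

The residue field of $v'$ contains $K'$. Since $\delta_1=t$, by (V1) it has a valuation $v''$, trivial on $K$, with $v''(z^u)\ne0$ for all nonzero $u\in T$. Let $v$ be the composite. By (V2) we have $Z(v)\subseteq Z(v')$, and $Z(v)$ has at most one element in each class modulo $T$. Thus $\#Z(v)\le1+\theta j$.

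\smallskip
\emph{Case 3: $\delta_1<\delta$ and $\delta_1<t$.} The set $E$ generates a subgroup of finite index in $\cL$. So we can choose $\delta-\delta_1\ge1$ elements $z^u$ with $u\in E$ which are algebraically independent over $K'$. Let $v$ be a real valuation, trivial on $K'$, which gives them \emph{negative} values, linearly independent over $\Q$. The minimum over $E$ is then negative, while $v(z^u)=0$ on $F$. Hence $Z(v)\cap F=\emptyset$.

The kernel of $u\mapsto v(z^u)$ has rank at most $k-(\delta-\delta_1)\le j+t-1$. It contains $F$ and all differences of elements of $Z(v)$. Therefore $\dim(F\cup Z(v))\le j+t$, and the inequality $h(F\cup Z(v))\le h(F)$ yields $\#Z(v)\le\theta j$.
\end{proof}

\subsection{Concluding the proof}
The minimum distance of $V$ is determined by ranks of submatrices of a system of equations for $V$, so it is unchanged by extending the field. We can therefore assume that $\K$ is algebraically closed.

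Put $k=r-1$ and $\kappa=(w-1)/k$. Let $\Gamma\subseteq(\K^*)^k$ be the image of $G$ under $(\chi_1/\chi_r,\ldots,\chi_k/\chi_r)$, and let
\[
W_0=\{y\in(\K^*)^k:\ (y_1,\ldots,y_k,1)\in V\}.
\]
We need to show that $\#(W_0\cap\Gamma)\ll\#\Gamma\cdot Q^{-\kappa}$. We can assume that $W_0$ is nonempty, and then it is an irreducible variety of degree one.

Let $\Lambda$ be the lattice of $\vn\in\Z^k$ for which the monomial $y^\vn$ equals $1$ on $\Gamma$. Since $\Z^k/\Lambda$ embeds in $\operatorname{Hom}(\Gamma,\K^*)$, we have $\det\Lambda\le\#\Gamma$. By Minkowski's second theorem, there are linearly independent $\vn_1,\ldots,\vn_k\in\Lambda$ whose maximum norms satisfy
\begin{equation}\label{eq:Mink}
1\le n_1\le\ldots\le n_k,\qquad n_1\cdots n_k\le\#\Gamma.
\end{equation}

Let $\vu_1,\ldots,\vu_k$ be the standard basis of $\Z^k$ and put $\vu_r=\mathbf0$. Let $a$ be the least index for which the $\Q$-span of $\vn_1,\ldots,\vn_a$ contains some $\vu_i-\vu_j$ with $i\ne j$. By Cramer's rule, $h(\vu_i-\vu_j)\in\Lambda$, where $h$ is a nonzero $a\times a$ minor of $(\vn_1,\ldots,\vn_a)$. Thus $(\chi_i/\chi_j)^h=1$, and so
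\begin{equation}\label{eq:Q}
Q\le k!\,n_1\cdots n_a.
\end{equation}

Consider chains $W_0\supseteq W_1\supseteq\ldots\supseteq W_k$ in which $W_b$ is an irreducible component of $W_{b-1}\cap\{y^{\vn_b}=1\}$. Each chain ends in a point, and each point of $W_0\cap\Gamma$ ends some chain. At each step either $W_b=W_{b-1}$ or the dimension drops by one. We call
\[
\cJ=\{b\in\{1,\ldots,k\}:\ W_b=W_{b-1}\}
\]
the \emph{type} of the chain. The hypersurface $y^{\vn_b}=1$ has degree at most $kn_b$. By the B\'ezout inequality and~\eqref{eq:Mink}, the number of chains of type $\cJ$ is at most
\begin{equation}\label{eq:Bez}
\prod_{b\notin\cJ}kn_b\le k^k\,\#\Gamma\prod_{b\in\cJ}n_b^{-1}.
\end{equation}

Fix a chain of type $\cJ$, and let
\[
j_b=\#\{c\in\cJ:\ c>b\}=k-b-\dim W_b.
\]
We claim that
\begin{equation}\label{eq:jb}
j_b\ge\kappa(k-b),\qquad0\le b<a.
\end{equation}
Let $T$ be the intersection of $\Z^k$ with the $\Q$-span of $\vn_1,\ldots,\vn_b$, and write $\Z^k=T\oplus\cL$. For $\vn\in T$, a power of $y^\vn$ equals $1$ on the irreducible variety $W_b$, so $y^\vn$ is constant on it. Hence the monomials with exponents in $\cL$ generate the function field $L$ of $W_b$. Let $E$ be the projection of $\{\vu_1,\ldots,\vu_r\}$ to $\cL$. Then $\dim E=k-b$, and $\#E=r$ because $b<a$. Up to constant factors, the monomials with exponents in $E$ are $y_1,\ldots,y_k,1$.

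By Lemma~\ref{lem:val}, there is a valuation of $L$, trivial on $\K$, for which at most $1+kj_b/(k-b)$ of these $r$ functions have the minimal value. Divide $(y_1,\ldots,y_k,1)$ by a coordinate of minimal value and pass to the residue field. The result is a nonzero vector which satisfies the equations of $V$ and is supported on the minimal coordinates. Hence $w\le1+kj_b/(k-b)$, which is~\eqref{eq:jb}.

Put $\ell_0=0$ and $\ell_b=\log n_{\min\{a,b\}}$ for $1\le b\le k$. This sequence is nondecreasing, and constant for $b\ge a$. By partial summation, \eqref{eq:jb} and~\eqref{eq:Q},
\begin{align*}
\sum_{b\in\cJ}\log n_b\ge\sum_{b\in\cJ}\ell_b
&=\sum_{b=0}^{a-1}(\ell_{b+1}-\ell_b)j_b\\
&\ge\kappa\sum_{b=0}^{a-1}(\ell_{b+1}-\ell_b)(k-b)
=\kappa\sum_{b=1}^k\ell_b\ge\kappa\log\frac Q{k!}.
\end{align*}
We substitute this in~\eqref{eq:Bez} and sum over at most $2^k$ types, which finishes the proof.

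\section{Proofs of the bounds on sums and congruences}

\subsection{Local estimates}
In this section only, $\Z_p$ is the ring of $p$-adic integers, with Haar measure of total mass one. We write $|\cdot|_p$ for the absolute value on $\C_p$ and $\psi$ for the standard additive character of $\Q_p$, which has kernel $\Z_p$. We also put $\fp=2p\Z_p$.

The next two lemmas are forms of Hua's classical recursion, and closely related statements are in~\cite{Clu,CZ}. We include proofs because we need uniformity in $p$.

\begin{lem}\label{lem:Hua}
Let $1\le\nu\le r$ and $\phi(z)=\sum_{k\ge0}c_kz^k$, where $c_k\in\Q_p$, $c_k\to0$ and
\begin{equation}\label{eq:class}
|c_k|_p<|\nu!\,c_\nu|_p\qquad\text{for all }k>\nu.
\end{equation}
Then both
\[
\int_{\Z_p}\psi(\phi(z))\,dz\qquad\text{and}\qquad\meas\{z\in\Z_p:\ |\phi(z)|_p\le1\}
\]
are $O(|c_\nu|_p^{-1/\nu})$.
\end{lem}

\begin{proof}
For the measure we can assume that $|c_\nu|_p>1$. By the Weierstrass preparation theorem, $|\phi(z)|_p\ge|c_\nu|_p\prod_i|z-z_i|_p$ on $\Z_p$, where the $z_i$ are the zeros of $\phi$ in the closed unit disc of $\C_p$, and there are at most $\nu$ of them. If $|\phi(z)|_p\le1$, then $z$ is within $|c_\nu|_p^{-1/\nu}$ of some $z_i$. This gives the bound.

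For the integral, let $M=\max_{k\ge1}|kc_k|_p$, so that $|c_k|_p\le M/|\nu!|_p$ for all $k\ge1$. Let $R(\phi)\le\nu-1$ be the number of zeros of $\phi'$ in the closed unit disc, with multiplicities. We prove by induction on $M$, which is a power of $p$, that the absolute value of the integral is at most
\[
C\max\{1,R(\phi)\}\,|c_\nu|_p^{-1/\nu},
\]
with some $C$ depending only on $\nu$.

Let $M\le p/|\nu!|_p$. If $p\le\nu$ or $|c_\nu|_p\le1$, then $|c_\nu|_p\ll1$ and the claim is trivial. Otherwise $|c_\nu|_p=p$, and $p(\phi-c_0)$ reduces modulo $p$ to a polynomial of degree $\nu<p$. The Weil bound~\cite{Weil} then gives the estimate $(\nu-1)p^{-1/2}\le\nu p^{-1/\nu}$.

Now let $M\ge p^2/|\nu!|_p$, and consider the classes $b+p\Z_p$ for $0\le b<p$. For $|h|_p\le p/M$ we have
\[
\phi(z+h)\equiv\phi(z)+\phi'(z)h\pmod{\Z_p}.
\]
If $|\phi'(b)|_p=M$, then $|\phi'|_p=M$ on the whole class, and averaging over $h$ shows that the class contributes zero.

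If $|\phi'(b)|_p<M$, then $\phi'$ has $R_b\ge1$ zeros in the disc $|z-b|_p<1$. The series $\phi_b(z)=\phi(b+pz)$ satisfies~\eqref{eq:class}, and its $\nu$-th coefficient has absolute value $p^{-\nu}|c_\nu|_p$. It has a smaller value of $M$, and $R(\phi_b)\le R_b$. By induction, the class contributes at most $CR_b|c_\nu|_p^{-1/\nu}$. Since $\sum_bR_b\le R(\phi)$, the claim follows.
\end{proof}

\begin{lem}\label{lem:local}
Let $g(t)=\sum_{k\ge0}g_kt^k/k!$, where $g_0\in\Q_p$ and $g_k\in\Z_p$ for $k\ge1$. Suppose that $g_\nu$ is a unit for some $1\le\nu\le r$. Then for any integer $n$, both
\[
\int_\fp\psi(p^{-n}g(t))\,dt\qquad\text{and}\qquad\meas\{t\in\fp:\ g(t)\in p^n\Z_p\}
\]
are $O(\min\{p^{-1},p^{-n/\nu}\})$.
\end{lem}

\begin{proof}
The bound $p^{-1}$ is trivial. Let $c=1$ if $p>\nu+1$, and $c=\nu+2$ otherwise. From $\ord_p(k!)\le(k-1)/(p-1)$ we see that $ck-\ord_p(k!)$ tends to infinity and exceeds $c\nu$ for all $k>\nu$.

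Split $\fp$ into $O(1)$ classes $t_0+p^c\Z_p$. Since $t_0^i/i!\in p\Z_p$ for $i\ge1$, we have $g^{(k)}(t_0)\equiv g_k\pmod p$ for all $k\ge1$. Thus $\phi(z)=p^{-n}g(t_0+p^cz)$ satisfies~\eqref{eq:class} with $|\nu!\,c_\nu|_p=p^{n-c\nu}$. By Lemma~\ref{lem:Hua}, each class contributes $O(p^{-c}|c_\nu|_p^{-1/\nu})=O(p^{-n/\nu})$.
\end{proof}

\subsection{Reduction to residue classes}
Let $q=p^m$. Every $p$-adic unit is uniquely of the form $\zeta\exp(t)$, where $t\in\fp$ and $\zeta$ is one of the at most $p$ roots of unity in $\Z_p$. The exponential map preserves measure on $\fp$. We have
\[
F_\zeta(t)=f(\zeta\exp(t))=\sum_{k\ge0}F_{\zeta,k}\frac{t^k}{k!},
\qquad F_{\zeta,k}=\sum_{i=1}^ra_ie_i^k\zeta^{e_i},
\]
and
\begin{equation}\label{eq:split}
\begin{split}
S_q(f)&=q\sum_\zeta\int_\fp\psi(p^{-m}F_\zeta(t))\,dt,\\
N_q(f)&=q\sum_\zeta\meas\{t\in\fp:\ F_\zeta(t)\in p^m\Z_p\}.
\end{split}
\end{equation}
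Put
\[
\alpha=\max_{0\le i<j\le r}\ord_p(e_i-e_j),\qquad
\alpha^*=\max_{1\le i<j\le r}\ord_p(e_i-e_j).
\]

\begin{lem}\label{lem:crude}
For every $q=p^m$,
\[
S_q(f)\ll p^{1+\alpha}q^{1-1/r}\qquad\text{and}\qquad N_q(f)\ll p^{1+\alpha^*}q^{1-1/(r-1)}.
\]
\end{lem}

\begin{proof}
Fix $\zeta$ and choose $i$ with $p\nmid a_i$. Expanding the polynomial $X\prod_{j\ne i}(X-e_j)$, where $1\le j\le r$, we see that
\[
a_i\zeta^{e_i}e_i\prod_{j\ne i}(e_i-e_j)
\]
is an integer combination of $F_{\zeta,1},\ldots,F_{\zeta,r}$. So the least $p$-adic order $u$ of these $r$ numbers is at most $r\alpha$. The sequence $F_{\zeta,k}$ satisfies a monic linear recurrence of order $r$ with integer coefficients, whence $p^u\mid F_{\zeta,k}$ for all $k\ge1$. If $m>u$, then Lemma~\ref{lem:local} with $g=p^{-u}F_\zeta$ shows that the integral in~\eqref{eq:split} is $O(p^{-(m-u)/r})$. For $m\le u$ this bound is trivial. Summing over $\zeta$ gives the first estimate.

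In the same way, the least order $u$ of $F_{\zeta,0},\ldots,F_{\zeta,r-1}$ is at most $(r-1)\alpha^*$, and $p^u\mid F_{\zeta,k}$ for all $k\ge0$. Let $m>u$. If $F_{\zeta,0}$ has order $u$, then so does $F_\zeta(t)$ for all $t\in\fp$, and the measure in~\eqref{eq:split} vanishes. Otherwise Lemma~\ref{lem:local} applies with some $\nu\le r-1$. So the measure is $O(p^{-(m-u)/(r-1)})$, which is again trivial for $m\le u$. The second estimate follows.
\end{proof}

To remove the factor $p$ from Lemma~\ref{lem:crude}, we count the $\zeta$ at which many derivatives vanish.

\begin{lem}\label{lem:mult}
Let $p$ be odd and $\mu\ge1$. Suppose that either $k_0=0$ and $\alpha^*=0$, or $k_0=1$ and $\alpha=0$. Then the number of $\zeta$ with
\[
F_{\zeta,k}\equiv0\pmod p,\qquad k_0\le k<k_0+\mu,
\]
is $O(p(D/p)^{\mu/(r-1)})$, and is zero for $\mu\ge r$.
\end{lem}

\begin{proof}
The roots of unity $\zeta$ correspond bijectively to the elements $x\in\F_p^*$. Let $I=\{i:\ p\nmid a_i\}$. The congruences say that $(x^{e_i})_{i\in I}$ lies in the subspace of $\F_p^I$ given by
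\[
\sum_{i\in I}a_ie_i^ky_i=0,\qquad k_0\le k<k_0+\mu.
\]
By the Vandermonde determinant, any $\mu$ or fewer columns of this system are linearly independent. So there are no such $x$ if $\mu\ge\#I$. Otherwise the minimum distance is at least $\mu+1$. We then apply Theorem~\ref{thm:code} to $\#I\le r$ characters, with $Q=(p-1)/D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pm}}
Here $\alpha=0$, so $p>r$ is odd. We group the $\zeta$ according to the least $\mu\ge0$ for which $F_{\zeta,\mu+1}$ is a unit. By~\eqref{eq:split} and Lemmas~\ref{lem:local} and~\ref{lem:mult},
\[
S_q(f)\ll q\max_{0\le\mu\le r-1}A_\mu,\qquad
A_\mu=(D/p)^{\mu/(r-1)}\min\{1,p^{1-m/(\mu+1)}\}.
\]

Let $2\le m\le r$. For $\mu\ge m-1$ it is clear that $A_\mu\le(D/p)^{(m-1)/(r-1)}$. The same holds for $\mu<m-1$, since then $\mu+1\le r-1$ and
\[
p^{1-m/(\mu+1)}=p^{-(m-1-\mu)/(\mu+1)}\le(D/p)^{(m-1-\mu)/(r-1)}.
\]

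Let $m\ge r$. Then $A_{r-1}=Dp^{-m/r}$. For $\mu\le r-2$ we have
\[
\frac m{\mu+1}-\frac mr=\frac{m(r-1-\mu)}{r(\mu+1)}\ge\frac{r-1-\mu}{r-1},
\]
which gives $A_\mu\le A_{r-1}$. The result follows.

\subsection{Proofs of Theorems~\ref{thm:q} and~\ref{thm:roots}}
By the Chinese remainder theorem,
\begin{equation}\label{eq:CRT}
S_q(f)=\prod_{p^m\parallel q}S_{p^m}(\lambda_pf),\qquad N_q(f)=\prod_{p^m\parallel q}N_{p^m}(f),
\end{equation}
with some integers $\lambda_p$ not divisible by $p$. A bounded factor for each prime divisor of $q$ amounts to $q^{o(1)}$ in total. So it is enough to show that for $q=p^m$,
\begin{equation}\label{eq:goal}
S_q(f)\ll\Delta_q^2\,qp^{-\beta_r(m)},\qquad N_q(f)\ll(\Delta_q^*)^2q^{1-1/(r-1)}.
\end{equation}

The first bound is trivial for $m=1$, so let $m\ge2$. For $\alpha=0$ it follows from Theorem~\ref{thm:pm}, since $D\le\Delta_q$. For $1\le\alpha<m$ we have $p^{1+\alpha}\le p^{2\alpha}\le\Delta_q^2$, and we use Lemma~\ref{lem:crude}. For $\alpha\ge m$ we have $\Delta_q^2\ge p^{2m-2}\ge q$, and there is nothing to prove. The three special cases in Theorem~\ref{thm:q} follow from $\beta_r(m)=m/r$ for $m\ge r$, from $\beta_r(m)\ge m/(2r-2)$ for $m\ge2$, and from $\beta_r(m)\ge(m-1)/r$.

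For $m=1$, the second bound in~\eqref{eq:goal} follows from~\eqref{eq:CFKLLS}, applied to the terms with $p\nmid a_i$. Let $m\ge2$. If $\alpha^*\ge1$ we argue as above, and if $\alpha^*=0$ and $p=2$ then Lemma~\ref{lem:crude} is enough. In the remaining case we group the $\zeta$ by the least $\mu\ge0$ for which $F_{\zeta,\mu}$ is a unit. Those with $\mu=0$ contribute nothing. By Lemmas~\ref{lem:local} and~\ref{lem:mult},
\[
N_q(f)\ll Dq\max_{1\le\mu\le r-1}p^{-\mu/(r-1)}\min\{1,p^{-(m-\mu)/\mu}\}\le Dqp^{-m/(r-1)},
\]
as required.

\subsection{Proof of Proposition~\ref{prop:deg}}
We estimate the factors in~\eqref{eq:CRT}. For $p\le d^4$ we use Lemma~\ref{lem:crude}. The product of $p^{1+\alpha}$ over these primes is at most
\[
4^{d^4}\prod_{0\le i<j\le r}|e_i-e_j|\ll\exp(2d^4).
\]
Let $p>d^4$, so that $\alpha=0$. For $m=1$ the Weil bound gives the estimate $dp^{1/2}\le p^{3/4}\le p^{1-1/(2r)}$. For $m\ge2$, at most $d\le p^{1/4}$ values of $\zeta$ have $p\mid F_{\zeta,1}$. Hence, by~\eqref{eq:split} and Lemma~\ref{lem:local},
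\[
S_{p^m}(\lambda_pf)\ll p+p^{m+1/4}\min\{p^{-1},p^{-m/r}\}\ll p^{m(1-1/(2r))}.
\]
Multiplying these bounds gives the result.

\section{Proof of Theorem~\ref{thm:pow}}

In this section the implied constants depend on $s$.

\subsection{Discrepancy and exponential sums}
For $\va=(a_0,\ldots,a_{s-1})\in\Z^s$ put
\[
F_\va(X)=\sum_{j=0}^{s-1}a_jX^{e^j},\qquad \rho(\va)=\prod_{j=0}^{s-1}\max\{1,|a_j|\}.
\]
The Koksma--Sz\"usz inequality~\cite[Theorem~1.21]{DT} gives
\begin{equation}\label{eq:KS}
\mathcal D_s(N)\ll\frac1q+\frac1N\sum_{0<\|\va\|_\infty<q}\frac1{\rho(\va)}\left|\sum_{n=1}^N\e_q(F_\va(u_n))\right|.
\end{equation}

\subsection{Greatest common divisors on average}
The order of $e$ modulo $\varphi(q)$ is at least $\tau$. For $R\mid\varphi(q)$, the kernel of the reduction of units from modulus $\varphi(q)$ to modulus $R$ has at most $\varphi(q)/R$ elements. So the order of $e$ modulo $R$ is at least $\tau R/q$, and $R\mid e^i-1$ for at most $Hq/(\tau R)$ positive integers $i\le H$. Summing over $R$ and using the divisor bound, we get
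\begin{equation}\label{eq:gcd}
\sum_{i=1}^H\gcd(e^i-1,\varphi(q))\le H\tau^{-1}q^{1+o(1)}.
\end{equation}

\subsection{Bounding exponential sums}
We follow the usual shifting argument, as in~\cite{BS,FS}. Fix $\va$ as in~\eqref{eq:KS}, and let $p^b=\gcd(a_0,\ldots,a_{s-1},q)$, so that $b<m$. For an integer $c$ put
\[
U=\sum_{n=1}^\tau\e_q(F_\va(u_n))\e_\tau(cn).
\]
This sum is unchanged by shifting $n$, and $u_{n+k}\equiv u_n^{e^k}\pmod q$. We average over $1\le k\le\tau$ and apply the Cauchy inequality. Since $u_1,\ldots,u_\tau$ are distinct units, we obtain
\[
\tau|U|^2\le\sum_{x\in\Z_q^*}\left|\sum_{k=1}^\tau\e_q\bigl(F_\va(x^{e^k})\bigr)\e_\tau(ck)\right|^2.
\]
As $x\mapsto x^e$ permutes $\Z_q^*$, this yields
\[
|U|^2\le2\sum_{h=0}^{\tau-1}|S_q(f_h)|,\qquad f_h(X)=F_\va(X^{e^h})-F_\va(X).
\]

The terms with $h<s$ contribute $O(q)$. For $h\ge s$, the $2s$ exponents of $f_h$ are distinct and coprime to $\varphi(q)$. The greatest common divisors of their differences with $\varphi(q)$ are at most
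\[
\Delta(h)=\max\{\gcd(e^i-1,\varphi(q)):\ 1\le i<s\ \text{or}\ |i-h|<s\}.
\]
We have $S_q(f_h)=p^bS_{p^{m-b}}(p^{-b}f_h)$ and
\[
\beta_{2s}(m-b)\ge\frac{m-b-1}{2s}\ge\frac m{4s}-b.
\]
Thus~\eqref{eq:goal} gives $S_q(f_h)\ll\Delta(h)^2p^bq^{1-1/(4s)}$. Taking the geometric mean with the trivial bound $q$, we get
\[
S_q(f_h)\ll\Delta(h)p^{b/2}q^{1-1/(8s)}.
\]
By~\eqref{eq:gcd}, the sum of $\Delta(h)$ over $s\le h<\tau$ is at most $q^{1+o(1)}$. Hence
\[
|U|\le p^{b/4}q^{1-1/(16s)+o(1)}
\]
for every $c$. Completing the sum costs a factor $O(\log q)$, so the same bound holds for the inner sum in~\eqref{eq:KS}. Finally, $\rho(\va)\ge p^b\rho(p^{-b}\va)$, and therefore the sum of $p^{b/4}/\rho(\va)$ over all $\va$ in~\eqref{eq:KS} is $O((\log q)^s)$. This completes the proof.

\section{Comments}

For $2\le m<r$ and $D=O(1)$, Theorem~\ref{thm:pm} misses $q^{1-1/r}$ by a factor smaller than $p^{1/r}$. To close this gap, it would suffice to raise the exponent $\mu/(r-1)$ of Lemma~\ref{lem:mult} to $(\mu+1)/r$. By Remark~\ref{rem:sharp code}, no argument valid over all fields can do this. The bound of Corvaja and Zannier~\cite{CoZa} for curves in large characteristic suggests that it is true over prime fields.

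For $m=1$ the corresponding estimate is $S_p(f)\ll p^{1-1/r}$, for exponents of any size with $\Delta_p=O(1)$. This is Mordell's bound with the number of terms in place of the degree, and our method does not reach it.

\end{document}
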